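# Nonperturbative bounds on the fractional-filling Mott domains of optical superlattices

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Mott domains of bosons in optical superlattices are known mainly from truncated expansions, mean-field theory and simulations. We prove a resolvent-type inequality for the Bose-Hubbard Green function, valid for any repulsion and any nonnegative hopping. It implies that the cell mean-field domains lie inside the true ones, and that a periodic cluster of linear size $L$ gives the bulk charge gap to within $O(\sqrt{\ln L/L})$. For the two-leg ladder we prove that every half-integer domain survives the closing of the single-particle gap. For the trimerized kagomé lattice we prove that all fractional domains share one strong-coupling threshold, at an inter-cell/intra-cell hopping ratio between $21-12\sqrt3$ and 1.

---

The Bose-Hubbard (BH) model [1] is the standard description of ultracold atoms in optical lattices, where its Mott insulator was observed more than two decades ago [2]. When the unit cell contains $\ell>1$ sites, insulators can also form at the fractional fillings $k/\ell$. In the absence of energy offsets their domains are loopholes, which narrow to a point as the hopping vanishes [3]. Two such geometries, the trimerized kagomé lattice (TKL) [4] and the two-leg ladder (TLL), have now reached the laboratory [5].

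Buonsante, Penna and Vezzani [6] computed both phase diagrams to second order in the ratio $r=\tau'/\tau$ of inter-cell to intra-cell hopping. They estimated that the TKL loopholes disappear at $r\approx1/2.87$, and found the same value at fillings $1/3$, $2/3$ and $4/3$. They also gave evidence that the half-filled TLL stays insulating beyond $r=1/2$, where its single-particle gap closes. Later field-theoretic and numerical work indicates that the hard-core ladder is gapped at every finite $r$ [7], and its boundary at finite repulsion has been computed numerically [8]. None of these results comes with a proven error bound.

Rigorous results are more limited. Stability theorems give a bosonic Mott gap for sufficiently small hopping [9], and explicit bounds exist for special models [10] and for the fermionic Hubbard model [11]. Mean-field theory has been justified in the limit of infinite coordination [12]. Knabe-type finite-size criteria [13] need frustration-free Hamiltonians, which excludes the BH model. Closest to our method is the work of Heeney, Lis, Ryan and Ueltschi [14]. They prove a Simon-Lieb inequality [15] for dimers by switching along alternating paths, transfer it to hard-core bosons, and apply it at positive temperature.

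Here we obtain such an inequality for arbitrary repulsion $U$, in a two-sided form, and carry it to zero temperature. Our results are as follows.

(i) On every superlattice, at every filling and every $U$, the cell mean-field insulator lies inside the true Mott domain [Eq. (8)]. This includes the classic lobes of Ref. [1].

(ii) A finite periodic cluster bounds the bulk gap from above and below, with an explicit error that also holds at critical points [Eq. (10)].

(iii) The opening angle of every loophole is fixed exactly by the hard-core gap [Eq. (13)]. The coincidence of thresholds seen in Ref. [6] is therefore exact, and extends to all fillings.

(iv) The TLL loopholes persist strictly beyond $r=1/2$ [Eq. (14)].

(v) The TKL threshold lies between $21-12\sqrt3\approx0.215$ and 1.

We begin with the notation. On a finite set of sites, let

$$H=\sum_x\Big[\frac U2n_x(n_x-1)+v_xn_x\Big]-\sum_{x\ne y}t_{xy}a_x^\dagger a_y,\qquad K=H-\mu N,\tag{1}$$

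with $t_{xy}=t_{yx}\ge0$, $\sum_yt_{xy}\le t_*$ and $0<U\le\infty$. The value $U=\infty$ means hard-core bosons. We call $\mu$ *insulating* if all ground states of $K$ have the same particle number $N$. This number is locally constant in the parameters, so it cannot change along a path of insulating points.

A superlattice consists of $L^d$ identical cells of $\ell$ sites, with periodic boundaries, $L\ge3$ and $0\le v_x\le v_*$. Hopping acts within a cell or between adjacent cells, whose coordinates differ by at most one. The distance $|x-y|$ counts steps on the cell lattice. Fix an integer $k\ge1$, with $k<\ell$ if $U=\infty$. The insulating values of $\mu$ with $N=kL^d$ form an interval $I_L=(\mu_-^L,\mu_+^L)$. Its length $\Delta_L$, set to zero if $I_L$ is empty, is the charge gap.

The cells of the TLL are its rungs ($\ell=2$), and those of the TKL are its up-triangles ($\ell=3$). In both lattices $v=0$, the intra-cell amplitudes equal $\tau$, and each site has two inter-cell bonds of amplitude $\tau'$.

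At inverse temperature $\beta$, the Green function and the susceptibility are

$$G_{xy}(s)=\frac{\mathrm{Tr}\,[e^{-(\beta-s)K}a_xe^{-sK}a_y^\dagger]}{\mathrm{Tr}\,e^{-\beta K}},\qquad\chi=\int_0^\beta G(s)\,ds,\tag{2}$$

with $G$ extended periodically from $0<s<\beta$. Both are symmetric matrices with nonnegative entries. Moduli of matrices and inequalities between them are meant entrywise, and $\|\cdot\|$ is the largest row sum.

Our basic tool compares two models with the same sites, $U$ and $\beta$. Let $D_{xy}=|t_{xy}-t'_{xy}|$ for $x\neq y$, and $D_{xx}=|(v_x-\mu)-(v'_x-\mu')|$. Then

$$|G(s)-G'(s)|\le\int_0^\beta G'(s-u)\,D\,G(u)\,du,\qquad|\chi-\chi'|\le\chi'D\chi.\tag{3}$$

The second inequality is the integral of the first.

We first prove the analogous statement for permanents, by switching as in Ref. [14]. For a nonnegative square matrix $A$ with positive permanent, let $g^A_{ji}=\mathrm{per}A(i|j)/\mathrm{per}A$, where $A(i|j)$ lacks row $i$ and column $j$. For any two such matrices,

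$$|g^A-g^B|\le g^B\,|A-B|\,g^A.\tag{4}$$

Regard rows and columns as the vertices of a bipartite graph. Split each entry of $A$ and of $B$ into a *shared* edge of weight $\min(A_{pq},B_{pq})$ and a *private* edge carrying the remainder. The product $\mathrm{per}A(i|j)\,\mathrm{per}B$ is a sum over pairs of matchings, and each pair contains one alternating path from column $j$ to row $i$.

If this path has only shared edges, exchange them between the two matchings. This is a weight-preserving bijection onto the corresponding terms of $\mathrm{per}A\,\mathrm{per}B(i|j)$, so these terms cancel in $g^A_{ji}-g^B_{ji}$.

Otherwise, let $(p,q)$ be the first private edge met from column $j$. Exchange the edges that precede it, and delete it. Whichever matching it belonged to, the result is a term of $\mathrm{per}B(p|j)\,\mathrm{per}A(i|q)$. The operation can be undone, because the exchanged edges now form the component of column $j$. Hence the uncancelled terms of $g^A_{ji}$ sum to at most the right side of (4). Those of $g^B_{ji}$ obey the same bound, as one sees by starting from row $i$. Both sums are nonnegative, so (4) follows.

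The next step writes the soft-core model as a limit of permanents. (A related replication of sites is used for the classical XY model in Ref. [16].) Divide $\beta$ into $M$ steps of length $\epsilon$, and let $P=1+\epsilon(t-v+\mu)$, a nonnegative matrix for small $\epsilon$. Replace each site in each time slice by $Q=\lceil1/(\epsilon U)\rceil$ slots, with $Q=1$ if $U=\infty$. Set $A=1+\mathcal P$, where $\mathcal P$ has the entry $P_{xy}/Q$ whenever the row is a slot of $x$ and the column is a slot of $y$ in the preceding slice.

Then $\mathrm{per}A$ is a sum over closed world lines that never share a slot. If $n$ lines cross a site, their choices of slots have total weight $\binom QnQ^{-n}=\phi(n)/n!$, where for finite $U$

$$\phi(n)=\prod_{j=0}^{n-1}\Big(1-\frac jQ\Big)=1-\frac{\epsilon U}{2}n(n-1)+O(\epsilon^2).\tag{5}$$

Exclusion within the slots thus produces the Hubbard repulsion. Let $\Gamma$ act on $N$ bosons as $P^{\otimes N}$. Its Fock matrix elements are permanents of $P$ with repeated rows and columns, divided by $\prod_x\sqrt{n_x!\,n'_x!}$. Therefore $\mathrm{per}A=\mathrm{Tr}(\Phi\Gamma)^M$, with $\Phi=\prod_x\phi(n_x)$. For $U=\infty$, $\Phi$ is the hard-core projector.

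In $\mathrm{per}A(i|j)$ an extra line runs from slot $i$, on a site $y$, to slot $j$, on a site $x$. Its first step carries a factor $1/Q$. If $n$ other lines cross the site at either end, they have weight $\binom{Q-1}{n}Q^{-n}=\phi(n+1)/n!$. The factors $\Phi$ in these two slices therefore become $\Phi a_y^\dagger/Q$ and $a_x\Phi$. If $i\ne j$ lie in the same slice, the same count gives an operator bounded entrywise by $a_y^\dagger a_x\Phi/Q$. Finally, $g^A_{ii}\le1$.

In each $N$ sector the Lie-Trotter formula applies, with generator $K$. The sum over $N$ is dominated, because $\phi(n)\le e^{-n(n-1)/2Q}$ bounds each time step by $e^{\epsilon(CN-cN^2)}$ with $c>0$. Hence $Qg^A_{ji}\to G_{xy}(s)$ uniformly, for slots in different slices a time $s$ apart. Let $B$ be the matrix of the primed model. The nonzero entries of $|A-B|$ are $\epsilon D_{xy}/Q$. So $Q$ times the right side of (4) is a Riemann sum for the integral in (3), in which the equal-slice terms are $O(\epsilon)$. This proves (3).

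We now pass to zero temperature. The densities are $\rho_x=G_{xx}(\beta^-)$. The Schwarz inequality and convexity in $s$ give $G_{xy}(s)\le1+\max(\rho_x,\rho_y)$, so (3) yields

$$|\rho_x-\rho'_x|\le(1+\max_y\rho'_y)\sum_{y,z}D_{yz}\chi_{zx},\tag{6}$$

where $y$ runs over the sites connected to $x$ in the primed model.

It follows that *$\mu$ is insulating if $\chi$ stays bounded as $\beta\to\infty$*. Indeed, (6) with $D=|\mu-\mu'|$ then makes the zero-temperature $\langle N\rangle$ continuous at $\mu$, whereas it would jump if ground states lay in two sectors. Conversely, at an insulating point $\chi$ has the finite limit

$$\sum_{x,y}f_x\chi_{xy}f_y=\big\langle O\,\mathcal K^{-1}O^\dagger+O^\dagger\mathcal K^{-1}O\big\rangle\equiv[\![O]\!]^2,\qquad O=\sum_xf_xa_x,\tag{7}$$

where $f$ is real and $\mathcal K=K-\min K$.

Equation (3) also gives $\|\chi'\|\le\|\chi\|+|\mu-\mu'|\,\|\chi'\|\,\|\chi\|$. Every $\mu'$ closer than $1/\|\chi\|$ to an insulating $\mu$ is therefore insulating, so *the limit (7) diverges at both ends of a nonempty $I_L$*. In particular, these ends are the quantities $\pm(E_{N\pm1}-E_N)$ expanded in Ref. [6], where $E_N$ is the lowest $N$-boson level of $H$.

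Result (i) is now short. Let $\mu$ be insulating for an isolated cell, with $k$ bosons and zero-temperature susceptibility $\chi^0$. Let $w_{jj'}$ be the total hopping from site $j$ of a cell to the sites $j'$ of all other cells. Then, for every $L$,

$$\text{spectral radius of }\chi^0w<1\quad\Longrightarrow\quad\mu\in I_L.\tag{8}$$

To prove this, multiply the inter-cell hopping $t^{\rm out}$ by $\theta\in[0,1]$. Comparison with decoupled cells gives $\chi\le\chi^0+\theta\chi^0t^{\rm out}\chi$. The powers of $\chi^0t^{\rm out}$ have the same row sums as those of $\chi^0w$, so iteration bounds $\chi$ uniformly at large $\beta$. The whole path is insulating, and $N$ keeps its value $kL^d$.

The condition in (8) is exactly the linear stability condition of the cell mean-field insulator. For $\ell=1$ and $v=0$ one has $\chi^0=\frac{k+1}{Uk-\mu}+\frac{k}{\mu-U(k-1)}$. The $k$th Mott lobe of a uniform lattice therefore exists, in any dimension, whenever $t_*/U<2k+1-2\sqrt{k(k+1)}$.

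We turn to (ii). Let $W=2Uk+v_*+3t_*$, with the first term omitted for $U=\infty$, and define

$$\varepsilon_L=7\Big[(d+1)\sqrt\ell\;t_*W\,\frac{\ln L}{L}\Big]^{1/2}.\tag{9}$$

*There is an $L_*$, depending only on $d$, $\ell$ and $k$, such that for all $L,L'\ge L_0\ge L_*$ with $I_L$ nonempty,*

$$(\mu_-^L+\varepsilon_{L_0},\ \mu_+^L-\varepsilon_{L_0})\subset I_{L'}.\tag{10}$$

Since $L$ and $L'$ can be exchanged, the limit $\Delta=\lim\Delta_L$ exists and $|\Delta-\Delta_L|\le2\varepsilon_L$. Where $\Delta>0$ the two boundaries converge as well. The convergence is locally uniform, so the bulk gap and boundaries are continuous in the parameters. In particular, the gap cannot close by a jump.

The proof uses a locality estimate in the spirit of Refs. [14,15]. Given $\bar\chi$, let $R_0=\lceil8t_*\bar\chi\rceil$. Suppose that the ball of radius $R_0$ around each site matches a ball in some reference model with $\|\chi'\|\le\bar\chi$, up to a mismatch $\|D\|\le1/(4\bar\chi)$. Then

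$$\sum_{y:\,|y-x|\ge jR_0}\chi_{xy}\le2^{1-j}\bar\chi,\qquad j=0,1,2,\dots\tag{11}$$

To see this, choose $R<R_0$ such that the shells of radii $R$ and $R+1$ together carry at most $2\bar\chi/R_0$ of the row $\chi'_{x\cdot}$. Identify the two models on the ball $S$ of radius $R$, and add to each the exterior of the other as a decoupled part. They now have the same sites. Apart from the mismatch, they differ only on bonds leaving $S$. Equation (3) gives

$$\chi_{xy}\le\chi'_{xy}\mathbf 1_{y\in S}+\sum_{z:\,|z-x|\le R_0}p_{xz}\chi_{zy},\qquad\sum_zp_{xz}\le\frac{2t_*\bar\chi}{R_0}+\frac14\le\frac12,$$

with $p=\chi'D$ and $y,z$ in the original model. Summing over $y$ proves (11) for $j=0$. Induction on $j$ gives the rest.

We also need to bound $\chi$ by the gap. If $\mu\in I_L$ is at least $\delta$ from both ends, then $\mathcal K\ge\delta$ in the sectors $N\pm1$. For any $O$ that lowers $N$ by one,

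$$[\![O]\!]^2\le m(O)/\delta^2,\qquad m(O)=\langle[O,[K,O^\dagger]]\rangle=[\![\,[K,O]\,]\!]^2.\tag{12}$$

(See Ref. [17] for a related link between the charge gap and coherence.) Take $O=\sum f_xa_x$ with $\sum f_x^2=1$. For finite $U$,

$$[a_x,[K,a_y^\dagger]]=(2Un_x+v_x-\mu)\delta_{xy}-t_{xy}.$$

For $U=\infty$ the right side is instead

$$\Big[(v_x-\mu)(1-2n_x)+2\sum_zt_{xz}a_z^\dagger a_x\Big]\delta_{xy}-t_{xy}(1-2n_x)(1-2n_y).$$

We have $\rho_x\le k$, and $\mu\ge-t_*$ because the lattice is not empty. For hard cores also $\mu\le v_*+t_*$, because it is not full. In both cases $m(O)\le W$. The row sums of $\chi$ are periodic, so $\|\chi\|\le\sqrt\ell\,W/\delta^2$.

Now let $\mu$ belong to the left side of (10), and put $\bar\chi=2\sqrt\ell\,W/\varepsilon_{L_0}^2$. Then $R_0=\lceil16L_0/[49(d+1)\ln L_0]\rceil$. At large $\beta$ the torus of size $L$ is a reference for every torus of size at least $L_0$. All these tori therefore obey (11) and are insulating.

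It remains to identify their fillings. Suppose that the torus of size $L_1\ge L_0$ has $k$ bosons per cell. Compare it with that of size $L_2=L_1\pm1\ge L_0$, identifying balls of radius $R=\lfloor L_1/2\rfloor-2$. By (6) and (11), the particle number of the second torus obeys

$$|N-kL_2^d|\le2\ell L_2^d(1+k)\,t_*\bar\chi\;2^{-\lfloor R/R_0\rfloor}.$$

Since $49\ln2>32$, the right side tends to zero as $L_0\to\infty$, uniformly in $L_1\ge L_0$. Once it is less than one, $N=kL_2^d$. Stepping from $L$ to $L'$ proves (10).

Result (iii) concerns the narrow end of a loophole. Let $v=0$ and $0<k<\ell$, and let $\Delta^{\rm hc}$ be the bulk hard-core gap at filling $k/\ell$. For every integer $\nu\ge0$, the bulk gap at filling $\nu+k/\ell$ satisfies, at fixed hopping,

$$\lim_{U\to\infty}\Delta=(\nu+1)\,\Delta^{\rm hc}.\tag{13}$$

At fixed $L$ this is degenerate perturbation theory in the states with $n_x\in\{\nu,\nu+1\}$. To exchange the limits $L\to\infty$ and $U\to\infty$, we show that $W$ in (9) can be replaced by a constant independent of $U$.

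Up to an additive constant, $K=K_0+K_1$, where $K_0=\frac U2\sum_x(n_x-\nu)(n_x-\nu-1)\ge0$ and $K_1$ is the hopping term minus $(\mu-\nu U)N$. The hopping term is bounded by $t_*N$. For $\mu\in I_L$, the uniform Fock states with $\nu$ and $\nu+1$ bosons per site, used as trial states, give $\mu-\nu U=O(1)$. A Fock state with the actual $N$ and $K_0=0$ gives $\langle K_0\rangle\le t_*N$, and hence $\langle n_x^2\rangle=O(1)$. Both bounds are uniform in $L$ and in large $U$.

Next write $a_x=b_x+[K,c_x]-[K_1,c_x]$, with the on-site operators

$$b=\sqrt{\nu+1}\,|\nu\rangle\langle\nu+1|,\qquad c=\sum_{n\ne\nu+1}\frac{\sqrt n\;|n-1\rangle\langle n|}{U(\nu+1-n)}.$$

Let a subscript $f$ denote the sum over $x$ with weights $f_x$. The triangle inequality and (12) give

$$[\![a_f]\!]\le m(c_f)^{1/2}+\big[m(b_f)^{1/2}+m([K_1,c_f])^{1/2}\big]/\delta.$$

Each $m$ is a sum over nearby $x,y$ of $f_xf_y$ times the mean of a local operator, which changes occupations by bounded amounts. Let $\bar n$ be one plus the total occupation of the sites involved. The operator $b$ is bounded and commutes with $K_0$. The matrix elements of $c$ and $[K_1,c]$ are $O(\bar n^{1/2}/U)$. A commutator with $K_0$ costs a factor $O(U\bar n)$, and one with $K_1$ a factor $O(\bar n)$. All the local operators therefore have elements $O(\bar n^2)$, and each $m$ is $O(1)$. Since also $\delta=O(1)$, we get $[\![a_f]\!]^2=O(\delta^{-2})$ uniformly in $U$. This proves (13).

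In the plane $(\tau/U,\mu/U)$, the loophole at filling $\nu+k/\ell$ thus leaves the axis with a nonzero opening angle if and only if $\Delta^{\rm hc}>0$. By particle-hole symmetry, $\Delta^{\rm hc}$ is the same for $k$ and $\ell-k$. On each of our two lattices a single function of $r$ therefore governs all fractional fillings.

In the case of the TLL, *there is a constant $q<1$ such that*

$$\Delta^{\rm hc}\ge2(\tau-2q\tau')\qquad\text{for }\tfrac14\le r\le1,\tag{14}$$

*and the same bound holds with $q=1$ for every $r$.* For $q=1$ the right side is the single-particle gap. The loopholes therefore exist for all $r<\min\{1,1/(2q)\}$, a range that extends strictly beyond $1/2$. We prove this by comparison with an Ising chain, and make the comparison strict by an enhancement argument of the type introduced in Ref. [18].

Set $\tau=1$ and $\mu=0$, and use the Pauli matrices $X=a+a^\dagger$ and $Y=i(a^\dagger-a)$. Up to a constant, $H=-\sum_\alpha J_\alpha\Pi_\alpha$. Each bond carries the two projectors $(1+X_xX_y)/2$ and $(1+Y_xY_y)/2$. They form four classes, with $J^X_\perp=J^Y_\perp=1$ on the rungs and $J^X_\parallel=J^Y_\parallel=r$ on the legs. We shall vary the two leg couplings independently.

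Expanding $e^{-\beta H}$ defines a probability measure on sets $\omega$ of events $(\alpha,u)$, where $u$ is a time. The weight of $\omega$ is $\prod J_\alpha\,du$ times the trace of the time-ordered projectors. Let $F(\omega)$ be the factor by which this trace changes when $X_0$ is inserted at times $0$ and $s$. Its mean is $\langle F\rangle=\langle X_0(s)X_0(0)\rangle$.

All projectors have nonnegative entries in the basis where $X$ is diagonal and $Y$ is a plain spin flip, and also in the basis with these roles exchanged. Hence inserting a product of $X$'s, or a product of $Y$'s, multiplies the trace by a number in $[0,1]$. So $F\ge0$, and adding an event multiplies the trace by a number in $[1/2,1]$. For couplings in $[1/12,1]$, local probabilities are thus comparable to Poisson ones, whatever the rest of $\omega$.

The measure is also monotone, by the doubling argument of Ref. [19]. On two copies of a spin let $X^\pm=X\otimes1\pm1\otimes X$, and similarly $Y^\pm$. Choose $Y|0\rangle=|0\rangle$ and $|1\rangle=X|0\rangle$. In the basis $|00\rangle\pm|11\rangle$, $|10\rangle\pm|01\rangle$, the matrices $X^\pm$, $Y^+$ and $-Y^-$ are nonnegative. So is $\Pi\otimes\Pi=T/4+T^2/8$, where $T=(X_x^+X_y^++X_x^-X_y^-)/2$ or its $Y$ analogue.

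At fixed $\omega$, the connected correlation of two pair operators is half the doubled average of the product of their differences between the copies. These differences are $(X^+X^-+X^-X^+)/2\ge0$ and $(Y^+Y^-+Y^-Y^+)/2\le0$. Pairs of equal type are therefore positively correlated, and pairs of opposite type negatively.

Call a function *increasing* if it does not decrease when $X$ events are added or $Y$ events removed. We have shown that $F$ is increasing, and that the weights obey the FKG lattice condition [20]. (The FKG theorem is applied on a time grid, and passes to the continuum limit.) Increasing functions thus have nonnegative covariance, even when part of $\omega$ is fixed, and their conditional means increase with the fixed part.

For a set $\mathcal R$ of projectors and times, let $\kappa(\mathcal R)=\mathrm{Cov}(F,N^X_{\mathcal R}-N^Y_{\mathcal R})$, where the $N$'s count events. This quantity is nonnegative and additive in $\mathcal R$. For a whole class it equals $\pm J\,\partial_J\langle F\rangle$, with the upper sign for type $X$. We claim that the class $Y_\parallel$ carries a fixed fraction of the total. Below, $c$ and $C$ are positive constants independent of $L$, $\beta$, $s$ and $h$, while $C_L$ may depend on $L$.

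Take projectors $\alpha$ and $\gamma$ of opposite type whose bonds share exactly one site. Let $S$ consist of the sites of all bonds touching them. Let $\mathcal R$ contain the projectors supported in $S$ during $[u,u+h]$, with $h\le1$. Let $\mathcal R^*$ contain those touching $S$ during $[u,u+2]$, and assume for now that this interval avoids $0$ and $s$. Denote by $F_\eta$ the mean of $F$ given the configuration $\eta$ in $\mathcal R$. Then

$$|F_\eta-\langle F\rangle|\le C\kappa(\mathcal R^*).\tag{15}$$

Indeed, let $\mathcal T$ be the condition that $\mathcal R^*$ has no $Y$ event and that every $X$ projector supported in $S$ occurs during $[u+1,u+2]$. It is increasing and has probability at least $c$. Under $\mathcal T$, any $X$ event in $\mathcal R$ can be commuted forward and absorbed, so it has no effect. Removing the $Y$ events of $\eta$ and then imposing $\mathcal T$ therefore gives $F_\eta\le\langle F|\mathcal T\rangle$. Moreover $\mathrm{Cov}(F,\mathbf 1_{\mathcal T})\le\kappa(\mathcal R^*)$, because $N^X_{\mathcal R^*}-N^Y_{\mathcal R^*}-\mathbf 1_{\mathcal T}$ is increasing. This proves the upper bound in (15). Exchanging $X$ and $Y$ proves the lower bound.

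If $\eta$ contains only $\alpha$ and $\gamma$ events, $F_\eta$ depends only on their order. Write $\kappa_h(\gamma)$ for $\kappa(\{\gamma\}\times[u,u+h])$. Separating the empty configuration, the one-event configurations and the rest, we get from (15)

$$\kappa_h(\gamma)=|\mathrm{Cov}(F_\eta-F_\emptyset,N_\gamma)|\le Ch\,|F_\gamma-F_\emptyset|+Ch^2\kappa(\mathcal R^*).$$

The identity $\Pi_\alpha\Pi_\gamma\Pi_\alpha=\Pi_\alpha/2$ shows that two $\alpha$ events erase a $\gamma$ event. Suppose that $\gamma$ is of type $X$; the other case is symmetric. Then $F_{\alpha\gamma\alpha}=F_\alpha\le F_\emptyset\le F_\gamma$.

Condition on all events in $\mathcal R$ other than the $\alpha$ events. By FKG, $\kappa_h(\alpha)$ is at least the mean of the conditional covariances, and these are nonnegative. With probability at least $ch$, the conditioning consists of a single $\gamma$ in the middle third of the window. In that case

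$$\mathrm{Cov}(F,-N_\alpha)\ge\mathrm{Cov}(F,\mathbf 1_{N_\alpha=0})\ge ch^2(F_\gamma-F_{\alpha\gamma\alpha}).$$

Thus $\kappa_h(\alpha)\ge ch^3|F_\gamma-F_\emptyset|$.

Combine the bounds on $\kappa_h(\gamma)$ and $\kappa_h(\alpha)$, integrate over $u$, divide by $h$, and sum over positions. For the class totals $\kappa_\gamma$, $\kappa_\alpha$ and the grand total $\kappa$, this gives

$$\kappa_\gamma\le Ch^{-2}\kappa_\alpha+Ch\,\kappa+C_L\langle F\rangle.\tag{16}$$

The last term covers the excluded times near $0$ and $s$. There the bound $0\le F_\eta\le\langle F|\mathcal T\rangle\le C\langle F\rangle$ still holds, since $X_0$ commutes with the $X$ projectors.

Apply (16) to $(\gamma,\alpha)=(Y_\perp,X_\parallel)$ with $Ch\le1/4$. Then apply it to $(X_\perp,Y_\parallel)$ and $(X_\parallel,Y_\parallel)$ with a smaller $h$, chosen so that after substitution the terms in $\kappa$ total at most $\kappa/2$. This proves the claim in the form $\kappa\le C_1\kappa_{Y_\parallel}+C_L\langle F\rangle$, with an absolute constant $C_1\ge1$.

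Along the path $J^Y_\parallel=re^{-\theta}$, $J^X_\parallel=re^{-\theta/C_1}$, with $0\le\theta\le1$, we now have

$$\frac{d\langle F\rangle}{d\theta}=\kappa_{Y_\parallel}-\frac{\kappa_{X_\parallel}}{C_1}\ge-C_L\langle F\rangle.$$

Lowering $J^Y_\parallel$ further, to zero, can only increase $\langle F\rangle$. With $q=e^{-1/C_1}$, the ladder correlation is therefore at most $e^{C_L}$ times that of

$$H_I=-\frac12\sum_j(A_j+B_j)-\frac{qr}{2}\sum_j(1+A_jA_{j+1})X_{j,1}X_{j+1,1},$$

where $A_j=X_{j,1}X_{j,2}$ and $B_j=Y_{j,1}Y_{j,2}$. For $q=1$ this comparison follows from monotonicity alone, at any $r$.

The $A_j$ commute with $H_I$. In the basis that diagonalizes all $A_j$ and $B_j$, the off-diagonal elements are nonpositive, and every element is smallest when all $A_j=1$. The ground state therefore lies in this sector, which is an Ising ring with coupling $qr$ and transverse field $1/2$. For $2qr<1$ its gap $\lambda_L$ tends to $1-2qr$ [21].

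At zero temperature the ladder thus obeys $\langle X_0(s)X_0(0)\rangle\le e^{C_L}e^{-\lambda_Ls}$ for all $s$. So $a_x$ and $a_x^\dagger$ connect its ground states only to levels at least $\lambda_L$ higher. It follows that $\chi$ is bounded and $\mu=0$ is insulating, at half filling by particle-hole symmetry. The limit (7) cannot diverge for $|\mu|<\lambda_L$, so $I_L\supset(-\lambda_L,\lambda_L)$. This proves (14).

For the TKL we evaluate (8) with one boson per cell. The same calculation covers the TLL. Let $\xi=\mu+(\ell-1)\tau$, which is the cost of emptying a cell. The permutation-invariant two-boson states form a plane. Measured from twice the one-boson ground energy, the Hamiltonian there is $\mathrm{diag}(0,2\ell\tau)+U|e\rangle\langle e|$, with $e=(\sqrt{1/\ell},\sqrt{1-1/\ell})$. Inserting the uniform mode in (7) turns condition (8) into

$$2\tau'\Big[\frac1\xi+\frac2{\Sigma(\xi)-\xi}\Big]<1,\qquad\frac1{\Sigma(\xi)}=\frac\ell U+\frac{\ell-1}{2\ell\tau-\xi}.\tag{17}$$

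Here $\xi$ lies between 0 and the first root of $\Sigma(\xi)=\xi$. Every point satisfying (17) is a Mott insulator at filling $1/\ell$, for any $U$.

For $\ell=3$ and $U=\infty$ the bracket equals $1/\xi+4/[3(2\tau-\xi)]$. Solving the resulting quadratic inequality gives

$$\Delta^{\rm hc}\ge2\tau\sqrt{1-\tfrac{14}{3}r+\tfrac19r^2}\qquad\text{for }r<21-12\sqrt3.\tag{18}$$

The TKL gap must also vanish at some $r\le1$. The argument adapts the counting of charge modulo a rotation that is familiar from band insulators [22]. Put $(\tau,\tau')=(1-\theta,\theta)$. Inversion exchanges up- and down-triangles, and sends $\theta$ to $1-\theta$. If the gap were positive for all $r\le1$, it would thus be positive on all of $0\le\theta\le1$. By (10) and (12), its midpoint $\mu(\theta)$ would be continuous, and large tori would have $\|\chi\|\le\bar\chi$ there, uniformly in $\theta$.

Take all cells within distance $3R$ of a central cell. By the threefold rotation symmetry, their number $\mathcal M$ equals 1 modulo 3. Let $\theta$ depend on position, respecting this symmetry: it equals $\theta_0$ up to distance $R$, falls linearly to 0 at distance $2R$, and vanishes beyond. Use $\mu(\theta)$ as the local chemical potential. For large $R$, every site either belongs to an isolated triangle or meets the hypothesis of (11). The system is therefore insulating for all $\theta_0\in[0,1]$, and keeps the value $N=\mathcal M$ that it has at $\theta_0=0$.

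At $\theta_0=1$ the centre consists of isolated down-triangles, which the rotation permutes in threes. Identify the sites related by the rotation. In the resulting smaller graph, every site either belongs to an isolated triangle or has the same surroundings as before, out to a distance of order $R$. By (11) this graph is insulating, with some integer particle number $N'$. By (6), $|\mathcal M-3N'|\le CR^2e^{-cR}$, which is impossible for large $R$.

Hence the first zero $r_c$ of $\Delta^{\rm hc}$ exists and satisfies $21-12\sqrt3\le r_c\le1$. By (13), the opening angles of all fractional TKL domains tend continuously to zero at this same $r_c$.

We close with the scope of these results. The phase diagrams of Ref. [6] were drawn at $r=1/3$ for the TLL and $r=1/6$ for the TKL. Both values lie within the ranges covered here. At these ratios an insulator at any prescribed filling $k/\ell$ is therefore reached by increasing $U$ at fixed hopping, and Eq. (17) gives an explicit target region for the lowest TKL loophole.

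Three gaps remain. We have not evaluated $q$, and we have not proved that the ladder is gapped at every $r$, as Ref. [7] indicates. Our interval for $r_c$ contains the estimate $0.35$ of Ref. [6], but it does not establish $r_c<1$. Finally, Eq. (10) reduces the bulk gap to a finite calculation at any prescribed accuracy, but its constant is too large to be useful at the cluster sizes that can be diagonalized today.

---

[1] M. P. A. Fisher, P. B. Weichman, G. Grinstein, and D. S. Fisher, Phys. Rev. B **40**, 546 (1989).

[2] D. Jaksch *et al.*, Phys. Rev. Lett. **81**, 3108 (1998); M. Greiner *et al.*, Nature **415**, 39 (2002).

[3] P. Buonsante, V. Penna, and A. Vezzani, Phys. Rev. A **70**, 061603(R) (2004).

[4] L. Santos *et al.*, Phys. Rev. Lett. **93**, 030601 (2004); B. Damski *et al.*, Phys. Rev. A **72**, 053612 (2005). These papers include mean-field treatments of the TKL.

[5] T. H. Barter *et al.*, Phys. Rev. A **101**, 011601(R) (2020); C. Parsonage *et al.*, arXiv:2611.32680.

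[6] P. Buonsante, V. Penna, and A. Vezzani, *Fractional-filling Mott domains in two dimensional optical superlattices*, Phys. Rev. A **72**, 031602(R) (2005).

[7] F. Crépin, N. Laflorencie, G. Roux, and P. Simon, Phys. Rev. B **84**, 054517 (2011); J. Carrasquilla, F. Becca, and M. Fabrizio, Phys. Rev. B **83**, 245101 (2011).

[8] L. Carfora, C. W. Duncan, S. Kuhr, and P. Kirton, arXiv:2602.17427.

[9] D. A. Yarotsky, Commun. Math. Phys. **261**, 799 (2006); S. Del Vecchio, J. Fröhlich, and A. Pizzo, J. Funct. Anal. **284**, 109734 (2023).

[10] M. Aizenman, E. H. Lieb, R. Seiringer, J. P. Solovej, and J. Yngvason, Phys. Rev. A **70**, 023612 (2004); R. Fernández, J. Fröhlich, and D. Ueltschi, arXiv:math-ph/0509060.

[11] T. Grover, arXiv:2612.19847.

[12] S. Farhat, D. Périce, and S. Petrat, arXiv:2603.29562; S. Farhat, M. Lemm, D. Périce, and S. Petrat, arXiv:2612.31448.

[13] S. Knabe, J. Stat. Phys. **52**, 627 (1988); M. Lemm and D. Xiang, arXiv:2112.07756.

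[14] L. Heeney, M. Lis, K. Ryan, and D. Ueltschi, arXiv:2612.37706.

[15] B. Simon, Commun. Math. Phys. **77**, 111 (1980); E. H. Lieb, *ibid.* **77**, 127 (1980).

[16] T. Miao, arXiv:2611.04786, Appendix A.

[17] H. Tasaki and H. Watanabe, Phys. Rev. B **104**, L180501 (2021).

[18] M. Aizenman and G. Grimmett, J. Stat. Phys. **63**, 817 (1991); C. Bezuidenhout, G. Grimmett, and H. Kesten, Commun. Math. Phys. **158**, 1 (1993).

[19] C. Benassi, B. Lees, and D. Ueltschi, J. Stat. Phys. **164**, 1157 (2016), and arXiv:1611.06019. The inequalities go back to Gallavotti and to Suzuki, and the method to Ginibre.

[20] C. M. Fortuin, P. W. Kasteleyn, and J. Ginibre, Commun. Math. Phys. **22**, 89 (1971). For continuous-time use in quantum spin chains see M. Aizenman and B. Nachtergaele, *ibid.* **164**, 17 (1994).

[21] P. Pfeuty, Ann. Phys. (N.Y.) **57**, 79 (1970).

[22] W. A. Benalcazar, T. Li, and T. L. Hughes, Phys. Rev. B **99**, 245151 (2019).
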